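\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Bc}{\mathbf{B}_{cris}}
\newcommand{\Bd}{\mathbf{B}_{dR}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Quasi-canonical lifts of ordinary K3 surfaces\\ and the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J.-D. Yu's theorem that a lift of an ordinary K3
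surface over a finite field is quasi-canonical exactly when it is projective
and a power of Frobenius acts on its rational Betti cohomology.
One lemma on the logarithm replaces the theory of $p$-divisible groups
used in earlier proofs.
The characteristic and the ramification are arbitrary.
\end{abstract}

\begin{center}
{\large 0. Introduction}
\end{center}

Fix an ordinary K3 surface $X$ defined over a finite field.
Every formal lift $\fX$ of $X$ to a ring of $p$-adic integers gives rise to
an extension of $p$-divisible groups, and $\fX$ is said to be quasi-canonical
when this extension has finite order.
Building on Nygaard's work \cite{Nyg}, Yu proved that this happens if and only
if $\fX$ is projective and some power of the Frobenius of $X$ comes from an
endomorphism of $H^2(\fX(\CC),\QQ)$ (\cite{Yu}, Theorem 1.12).

\medskip
Here we give a simpler proof of this theorem.
There are three things to be lifted: the Tate module of the enlarged formal
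Brauer group of $X$, an ample line bundle on $X$, and the Frobenius of a
Kuga--Satake variety.
Nygaard and Yu treat them by three different methods.
But each is a question about classes in $H^1(\GG_m)$ or in its $p$-adically
completed version, and the logarithm of the obstruction to lifting such a
class is its Chern class modulo $\Fil^1$.
So one short lemma answers all three questions.
We need no comparison theorem for the enlarged formal Brauer group,
no Dieudonn\'e theory, no Serre--Tate theory, and no appeal to Tate's theorem
on $p$-divisible groups.
We do keep Deligne's form of the Kuga--Satake construction, Illusie's
description of flat cohomology in characteristic $p$, and the crystalline
comparison theorems.

\medskip
For line bundles, the lemma and its method are due to Berthelot and Ogus
(\cite{BO}, Theorem 3.8). Our point is that the argument survives $p$-adic
completion unchanged, and then does all the lifting that the theorem requires.
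The completed statement is essentially a weight one case of the Beilinson
fiber square \cite{AMMN}.
Moore recently used that square to characterize quasi-canonical lifts of
ordinary Calabi--Yau varieties by the position of the slope one part, for
ramification index less than $p$ (\cite{Moore}, Theorem A).
This is the work closest to \S 2.
For K3 surfaces Yu had obtained such a criterion (\cite{Yu}, Lemma 1.9) from
the Dieudonn\'e theory of \cite{NO}, Theorem 3.20.
The ideas of \S 3 are known. Conjugation by the lifted Frobenius of the
Kuga--Satake variety is Nygaard's, lifting it by way of the Hodge filtration
goes back to Nygaard and Ogus (\cite{NO}, \S 2), and the description of this
filtration by an isotropic vector is used, for instance, in \cite{IIK}.

\medskip
There are two parts.
Part I concerns formal lifts: \S 1 contains the lemma, and \S 2 applies it to
K3 surfaces.
In Part II we pass to Betti cohomology.
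The theorem is proved in \S 3.
As a complement, \S 4 shows that Frobenius itself lifts, and not just a power.

\begin{center}
{\bf Notations}
\end{center}

\noindent
$k$, a finite field with $q=p^a$ elements
(in \S 1, any perfect field of characteristic $p$)\\
$W=W(k)$ and $K=W[1/p]$, with Frobenius automorphism $\sigma$\\
$L$, a finite extension of $K$, with ring of integers $R$ and maximal ideal
$\mathfrak{m}$\\
$R_n=R/p^nR$ for $n\geq 1$\\
$L\subset\bar K\subset\CC$, embeddings chosen once and for all
(for $k$ finite)\\
$\phi$, the $\sigma$-linear Frobenius of crystalline cohomology\\
$F$, the linear map $\phi^a$ or any extension of it by scalars;
also the geometric Frobenius on $\ell$-adic cohomology

\medskip
For a scheme or formal scheme $\fY$ over $R$ we write $Y$ for the special
fiber and put $Y_n=\fY\otimes_R R_n$.
Thus $Y\subset Y_1\subset Y_2\subset\cdots$.
Except in Theorem 3.5 and \S 4, the residue field of $R$ is $k$.

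\begin{center}
{\large {\bf I. Lifts and the Hodge filtration}}
\end{center}

\begin{center}
{\large 1. The logarithm}
\end{center}

\no{1.1.}
For a complex $C$ of abelian groups, let
$\widehat{C}=\mathbf{R}\varprojlim_r\,(C\otimes^{\mathbf{L}}\ZZ/p^r)$.
This operation preserves exact triangles, and it does not change a complex of
$\ZZ/p^n$-modules.
For a scheme $Z$, take $C=\mathbf{R}\Gamma(Z_{et},\GG_m)$ and consider
\[ \Pic(Z)=H^1(C), \qquad T(Z):=H^1(\widehat{C}). \]
The Kummer sequence gives an exact sequence
\begin{equation*}
0\to{\varprojlim_r}^1 H^1_{fl}(Z,\mu_{p^r})\to T(Z)\to
\varprojlim_r H^2_{fl}(Z,\mu_{p^r})\to 0 .
\tag{1.1.1}
\end{equation*}
In this section $M$ stands for either of the functors $\Pic$ and $T$.
If $p=0$ on $Z$, the absolute Frobenius acts on $\GG_m$ as the $p$-th power,
hence on $M(Z)$ as multiplication by $p$.

\no{1.2.}
Let $\fY$ be a smooth proper formal scheme over $R$.
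On the \'etale crystalline sites of $Y$ over $W/p^n$ and of $Y_1$ over $R_n$
we have an exact sequence
\begin{equation*}
1\to 1+\mathcal{J}\to\cO_{cris}^*\to\GG_m\to 1,
\tag{1.2.1}
\end{equation*}
where $\mathcal{J}$ is the divided power ideal.
The crystalline Chern class is defined as the connecting map of (1.2.1)
followed by $\log:1+\mathcal{J}\to\cO_{cris}$.
This is a morphism
$\mathbf{R}\Gamma(\GG_m)\to\mathbf{R}\Gamma(\cO_{cris})[1]$ to a complex of
$\ZZ/p^n$-modules, so it extends to the completion.
In the limit over $n$ we get functorial maps
\[ c:M(Y)\to H^2_{cris}(Y/W),\qquad
   c:M(Y_1)\to H^2_{cris}(Y_1/R)=H^2_{dR}(\fY/R). \]
By functoriality, $\phi\, c(x)=p\,c(x)$ for $x\in M(Y)$.

\no{1.3.}
Choose $m$ with $\mathfrak{m}^{p^m}\subset pR$, and let $i:Y\to Y_1$ be the
inclusion.
The $m$-th power of the absolute Frobenius of $Y_1$ factors as $i\rho$ for a
morphism $\rho:Y_1\to Y$, and $\rho i$ is the $m$-th power of the absolute
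Frobenius of $Y$.
The morphism $\rho$ is compatible with $\sigma^m:W\to W\subset R$.
The Berthelot--Ogus isomorphism (\cite{BO}, Theorem 2.4 and Corollary 2.5)
\[ \beta:H^*_{cris}(Y/W)\otimes_W L\ \xrightarrow{\ \sim\ }\
   H^*_{dR}(\fY/R)\otimes_R L \]
is, by its construction, the $L$-linear map with
\begin{equation*}
\beta(\phi^m v)=\rho^*v \qquad\text{for } v\in H^*_{cris}(Y/W).
\tag{1.3.1}
\end{equation*}
It is functorial and respects cup products.
We use it to identify the two sides, and write $\Fil^\bullet$ for the Hodge
filtration.

\no{Lemma 1.4.} (Cf. \cite{BO}, Theorem 3.8.)
{\em For $x\in M(Y)$ the following are equivalent.

{\rm a)} There is an integer $N\geq1$ such that $Nx$ lifts to $M(Y_n)$ for
every $n$.

{\rm b)} The class $c(x)$ lies in $\Fil^1\left(H^2_{dR}(\fY/R)\otimes_RL\right)$.}

\medskip
\pf
Put $y=\rho^*x\in M(Y_1)$.
Then $i^*y=p^mx$, and any $y'\in M(Y_1)$ with $i^*y'=Nx$ satisfies
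$p^my'=\rho^*i^*y'=Ny$.
Also $c(y)=\rho^*c(x)=p^m\beta(c(x))$ by (1.3.1).
So we may replace $x$ by $y$ in both conditions.

Evaluate (1.2.1) on the divided power thickening $Y_1\subset Y_n$.
The result is
\[ 1\to U_n\to\cO_{Y_n}^*\to\cO_{Y_1}^*\to1,
   \qquad U_n=1+p\cO_{Y_n}. \]
As $p^n$ kills $U_n$, completion does not change its cohomology.
For either choice of $M$ we therefore have an exact sequence
\[ M(Y_n)\to M(Y_1)\xrightarrow{\ \delta_n\ }H^2(Y_n,U_n). \]
On the cohomology of $\cO_{cris}$, evaluation is the projection
$H^2_{dR}(Y_n/R_n)\to H^2(Y_n,\cO)$.
Hence, by the definition of $c$,
\[ \log\delta_n(y)=\text{the image of $c(y)$ in }H^2(Y_n,\cO). \]
The map $t\mapsto\exp(p^2t)$ is a homomorphism $\cO_{Y_n}\to U_n$, also for
$p=2$, and $\exp(p^2\log u)=u^{p^2}$.
So $p^2$ kills the kernel of $\log$ on $H^2(Y_n,U_n)$.
It follows that one positive integer kills all the $\delta_n(y)$ if and only
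if $c(y)$ has torsion image in $\varprojlim H^2(Y_n,\cO)=H^2(\fY,\cO)$.
The first condition is a) and the second is b).
\qed

\no{Corollary 1.5.} (Cf. \cite{BO}, Theorem 3.15.)
{\em Let $\fA$ be an abelian scheme over $R$ and $f$ an endomorphism of $A$.
If $f^*$ preserves the Hodge filtration of $H^1_{dR}(\fA/R)\otimes_RL$, then a
positive multiple of $f$ lifts to $\fA$.}

\medskip
\pf
The Poincar\'e bundle $\mathcal{P}$ on $A\times A^\vee$ lifts, so its Chern
class lies in $\Fil^1$.
The map $(f\times1)^*$ preserves the filtration on $H^1$ of
$\fA\times\fA^\vee$, hence on $H^2=\bigwedge^2H^1$.
By Lemma 1.4 there is an $N$ such that
$(f\times1)^*\mathcal{P}^{\otimes N}=(Nf\times1)^*\mathcal{P}$ lifts to every
$A_n\times A_n^\vee$.
Such a lift defines a morphism $A_n\to\Pic^0_{A_n^\vee/R_n}=A_n$ lifting $Nf$.
After subtracting its value at the origin, it is a homomorphism.
By rigidity these homomorphisms are compatible as $n$ varies, and they
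algebraize by Grothendieck's existence theorem.
\qed

\begin{center}
{\large 2. Quasi-canonical lifts}
\end{center}

\no{2.1.}
Let $\fX$ be a flat formal lift to $R$ of an ordinary K3 surface $X$ over $k$.
Ordinarity means that the slope decomposition has the form
\[ H^2_{cris}(X/W)\otimes_WL=D_0\oplus D_1\oplus D_2, \]
where $D_i$ comes from the part of slope $i$ and the dimensions are $1,20,1$.
The cup product is non-degenerate, and $D_i\perp D_j$ unless $i+j=2$.
The subspace $\Fil^2$ is spanned by one isotropic vector $\omega$, and
$\Fil^1=\omega^\perp$.

We use one general fact about a smooth proper variety $Y$ over an
algebraically closed field of characteristic $p$: the Chern class induces an
isomorphism
\begin{equation*}
T(Y)\otimes\QQ\ \xrightarrow{\ \sim\ }\
\left(H^2_{cris}(Y/W)\otimes\QQ\right)^{\phi=p}
\tag{2.1.1}
\end{equation*}
(\cite{Ill}, Th\'eor\`eme II.5.5; see \cite{BL}, \S 7.3, for the formulation
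in terms of $c$).
In particular $c(T(Y))$ spans the part of slope one.

\no{Definition 2.2.}
The {\em enlarged formal Brauer group} of $X_n$ is the $p$-divisible group
$\Psi_n$ over $R_n$ with
\[ \Psi_n[p^r](S)=H^2_{fl}(X_n\otimes_{R_n}S,\mu_{p^r}) \]
for artinian local $R_n$-algebras $S$ with residue field $\bar k$
(\cite{AM}, \S IV.1; see \cite{Tae}, \S 1.2, for this form).
The lift $\fX$ is {\em quasi-canonical} if the classes of the
connected-\'etale sequences
\begin{equation*}
0\to\Psi_n^\circ\to\Psi_n\to\Psi_n^{et}\to0
\tag{2.2.1}
\end{equation*}
form a torsion element of $\varprojlim{\rm Ext}(\Psi_n^{et},\Psi_n^\circ)$,
that is, if one integer $N\geq1$ kills them all
(\cite{Yu}, Definitions 1.3 and 1.4).

\no{Proposition 2.3.} (Cf. \cite{Yu}, Lemmas 1.6 and 1.9;
\cite{Moore}, Theorem A.)
{\em The following are equivalent.

{\rm a)} $\fX$ is quasi-canonical.

{\rm b)} $D_1\subset\Fil^1$.

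{\rm c)} $\omega$ is an eigenvector of $F^\nu$ for some $\nu\geq1$.

\noindent
If they hold, then every line bundle on $X$ has a positive power that lifts to
$\fX$, and $\fX$ is the completion of a projective $R$-scheme.}

\medskip
\pf
a) $\Leftrightarrow$ b).
An integer $N$ kills the class of (2.2.1) if and only if multiplication by $N$
on $\Psi_n^{et}$ lifts to a homomorphism $s:\Psi_n^{et}\to\Psi_n$.
There is at most one such $s$, even over $R_n\otimes_WW(\bar k)$, because the
points of $\Psi_n^\circ$ in an artinian ring form a group of finite exponent.
By Galois descent, a) is unchanged if we replace $R$ by $R\otimes_WW(\bar k)$.
So is b), and we may assume for this step that $k=\bar k$.

Now $H^1_{fl}(X,\mu_{p^r})=\Pic(X)[p^r]=0$.
By (1.1.1), $T(X)$ is the Tate module of the constant group $\Psi_n^{et}$, and
$T(X_n)$ maps onto
\[ \varprojlim_r\Psi_n[p^r](R_n)=\Hom(\QQ_p/\ZZ_p,\Psi_n). \]
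Thus $s$ exists if and only if $Nx$ lifts to $T(X_n)$ for each of the finitely
many $x$ in a $\ZZ_p$-basis of $T(X)$.
By Lemma 1.4, a) therefore says that $c(T(X))\subset\Fil^1$.
By (2.1.1) this is b).

\medskip
b) $\Rightarrow$ c).
By b), the isotropic vector $\omega$ lies in $D_1^\perp=D_0\oplus D_2$.
The only isotropic lines of this hyperbolic plane are $D_0$ and $D_2$, and $F$
preserves both.

\medskip
c) $\Rightarrow$ b).
First we note that $D_0\not\subset\Fil^1$ for any lift.
Let $v$ generate the slope zero summand of $H^2_{cris}(X/W)$, and let $\bar v$
be its image in $H^2_{dR}(X/k)$.
Frobenius kills $\Fil^1H^2_{dR}(X/k)$ but does not kill $\phi^m\bar v$, so
$\phi^m\bar v$ has non-zero image in $H^2(X,\cO)$.
The class $\rho^*v\in H^2_{dR}(\fX/R)$ reduces to $\phi^m\bar v$, so it has
non-zero image in the free $R$-module $H^2(\fX,\cO)$.
It spans $D_0$ by (1.3.1), which proves the claim.
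Hence $\omega\notin D_0^\perp=D_0\oplus D_1$.

The eigenvalues of $F^\nu$ on $D_i$ have the valuation of $q^{\nu i}$, so an
eigenvector lies in a single $D_i$.
Thus c) forces $\omega\in D_2$, and then $\Fil^1=D_2^\perp\supset D_1$.

\medskip
Finally, assume b) and let $\xi\in\Pic(X)$.
Then $c(\xi)\in D_1\subset\Fil^1$, so by Lemma 1.4 a fixed positive multiple
of $\xi$ lifts to every $X_n$.
The lifts are unique, hence compatible, because $H^1(X,\cO)=0$.
For $\xi$ ample, Grothendieck's existence theorem gives the last assertion.
\qed

\begin{center}
{\large {\bf II. The lifted Frobenius}}
\end{center}

\begin{center}
{\large 3. Betti cohomology}
\end{center}

\no{3.1.}
Let $\fY$ be a smooth projective scheme over $R$.
There are functorial isomorphisms
\begin{align*}
H^i(\fY(\CC),\QQ)\otimes_\QQ\QQ_\ell&\simeq H^i_{et}(Y_{\bar k},\QQ_\ell)
   \qquad(\ell\neq p), \tag{3.1.1}\\
H^i(\fY(\CC),\QQ)\otimes_\QQ\Bc
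   =H^i_{et}(\fY_{\bar K},\QQ_p)\otimes_{\QQ_p}\Bc
   &\simeq H^i_{cris}(Y/W)\otimes_W\Bc . \tag{3.1.2}
\end{align*}
The second is the crystalline comparison (\cite{Fal}, \cite{Tsu}).
It respects the actions of $\Gal(\bar K/L)$ and of Frobenius.
After extension to $\Bd$, and with the identification $\beta$, it is an
isomorphism of filtered spaces.
Through these isomorphisms $F$ becomes a $\Lambda$-linear endomorphism of
$H^i(\fY(\CC),\QQ)\otimes\Lambda$, where $\Lambda$ denotes any of the rings
$\QQ_\ell$ ($\ell\neq p$) and $\Bc$.

\no{Definition 3.2} (\cite{Yu}, Definition 1.11).
Let $\fX$ be a projective lift of a K3 surface $X$ over $k$.
We call $F^\nu$ {\em liftable} if there is an endomorphism $\pi$ of
$H^2(\fX(\CC),\QQ)$ such that $\pi\otimes id_\Lambda=F^\nu$ for every
$\Lambda$.

\no{3.3.}
Choose a polarization of $\fX$, and let $P\subset H^2(\fX(\CC),\QQ(1))$ be the
primitive part. It has dimension $21$.
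Let $C^+(P)$ be the even Clifford algebra of the cup product
$\langle\ ,\ \rangle$ on $P$.
The Kuga--Satake construction gives the following
(\cite{Del}, Proposition 6.5 and \S 6.6).
{\em After a finite extension of $L$, there are an abelian scheme $\fA$ over
$R$ and an injective homomorphism of algebras and of Hodge structures
\[ u:C^+(P)\to\End(V),\qquad V=H^1(\fA(\CC),\QQ), \]
such that $u\otimes\QQ_\ell$ is $\Gal(\bar K/L)$-equivariant for all primes
$\ell$, including $p$.}
This holds for every projective lift of every K3 surface.

Let $z$ be the product, in the full Clifford algebra, of the vectors of an
orthogonal basis of $P$.
Since $21$ is odd, $z$ is odd and central, and $d=z^2$ lies in $\QQ^*$.
Define an injection $j:P\to\End(V)$ by $j(v)=u(vz)$. Then
\begin{equation*}
j(v)j(w)+j(w)j(v)=2d\,\langle v,w\rangle .
\tag{3.3.1}
\end{equation*}
An isometry multiplies $z$ by its determinant.
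Hence $j$ is a morphism of Hodge structures, and all the $j\otimes\QQ_\ell$
are Galois equivariant once we replace $L$ by the compositum of its finitely
many quadratic extensions.

\no{Proposition 3.4.} (Cf. \cite{NO}, \S 2.)
{\em Let $\fX$ be a projective lift to $R$ of a K3 surface over $k$, and let
$\omega$ span $\Fil^2H^2_{dR}(\fX_L/L)$.
Then some positive power of $F$ is liftable if and only if $\omega$ is an
eigenvector of some positive power of $F$.}

\medskip
\pf
Suppose that $\pi$ lifts $F^\nu$.
The map $\pi\otimes id$ preserves
$H^2_{et}(\fX_{\bar K},\QQ_p)\otimes\Fil^2\Bd$.
The intersection of this space with $H^2_{dR}(\fX_L/L)$ is $L\omega$, so
$F^\nu$ preserves $L\omega$.

For the converse we are free to enlarge $L$, and $k$ with it.
So assume that $F\omega\in L\omega$ and that $\fA$ and $j$ are as in \S 3.3.
Tensor $j\otimes\QQ_p$ with $\Bc$, take Galois invariants, and extend scalars
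to $L$. We obtain a map
\[ j:P_{dR}\to\End(V_{dR}),\qquad
   P_{dR}\subset H^2_{dR}(\fX_L/L)(1),\quad V_{dR}=H^1_{dR}(\fA_L/L), \]
which respects filtrations and Frobenius, and satisfies (3.3.1) for a
non-degenerate form on $P_{dR}$.
Because of the twist, $\Fil^1P_{dR}=L\omega$, and the linear Frobenius of
$P_{dR}$ is $q^{-1}F$.

The operator $e=j(\omega)$ raises the filtration by one.
So it maps $V_{dR}$ into $\Fil^1V_{dR}$ and kills $\Fil^1V_{dR}$.
Choose $\eta\in P_{dR}$ with $2d\langle\omega,\eta\rangle=1$.
If $ex=0$, then $x=e\,j(\eta)x$ by (3.3.1). Therefore
\[ \Fil^1V_{dR}=\ker e . \]
Since $FeF^{-1}=j(q^{-1}F\omega)$ is a non-zero multiple of $e$, the map $F$
preserves this kernel.
By Corollary 1.5, a multiple $Nf$ of the Frobenius endomorphism $f$ of $A$
lifts to an endomorphism $g$ of $\fA$.

Put $\alpha=N^{-1}g^*\in\End(V)$.
By the functoriality of (3.1.1) and (3.1.2), $\alpha\otimes id_\Lambda=F$ for
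every $\Lambda$.
Thus $\alpha$ is invertible, and the equivariance of $j$ reads
\begin{equation*}
\alpha\,j(v)\,\alpha^{-1}=j(q^{-1}Fv)\qquad\text{for }v\in P\otimes\Lambda .
\tag{3.4.1}
\end{equation*}
If $v\in P$, this element lies in $\End(V)\cap(j(P)\otimes\Lambda)=j(P)$.
Define $\pi$ on $P$ by $j(\pi v)=q\,\alpha j(v)\alpha^{-1}$, and let $\pi$
multiply the class of the polarization by $q$.
By (3.4.1), the resulting endomorphism of $H^2(\fX(\CC),\QQ)$ lifts $F$.
\qed

\no{Theorem 3.5} (\cite{Yu}, Theorem 1.12).
{\em Let $X$ be an ordinary K3 surface over the finite field $k$, let $R$ be
the ring of integers of any finite extension of $K$, and let $\fX$ be a flat
formal lift of $X$ to $R$.
The following are equivalent.

{\rm a)} $\fX$ is quasi-canonical.

{\rm b)} $\fX$ is projective, and some positive power of the Frobenius of $X$
is liftable to $H^2(\fX(\CC),\QQ)$.}

\medskip
\pf
Replacing $k$ by the residue field of $R$ replaces $F$ by a power, and affects
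neither condition.
By Proposition 2.3, a) holds if and only if $\fX$ is projective and $\omega$
is an eigenvector of a positive power of $F$.
By Proposition 3.4, this is equivalent to b).
\qed

\no{Remark 3.6.}
We list what the three uses of Lemma 1.4 replace.

i) The use for $T(X)$ replaces the comparison of the Tate module of the
enlarged formal Brauer group with $p$-adic \'etale cohomology
(\cite{AM}, Chapter IV, or \cite{Tae}, \S 2), together with Tate's full
faithfulness theorem.
The alternatives were a comparison of Dieudonn\'e crystals
(\cite{NO}, Theorem 3.20) and the Beilinson fiber square \cite{Moore}.

ii) The use for $\Pic(X)$ replaces the identification of the class of (2.2.1)
with an explicit obstruction map (\cite{Nyg}, Proposition 1.7).

iii) The use for $\Pic(A\times A^\vee)$, with the equality
$\Fil^1V_{dR}=\ker e$, replaces the proofs that $A$ is ordinary and that $\fA$
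is isogenous to its Serre--Tate lift
(\cite{Nyg}, Proposition 2.5 and Corollary 2.8).

Nygaard's theorem that the deformations of $X$ correspond to those of its
enlarged formal Brauer group has not been used either.

\begin{center}
{\large 4. Removing the power}
\end{center}

\no{4.1.}
The applications in \cite{Yu} rest on the following refinement of
Theorem 3.5 (\cite{Yu}, Lemma 2.3).
It is deduced there from Zarhin's description of the algebraic cycles on
$X\times X$, which can be avoided.
The irreducibility found along the way is known; see \cite{Zar2} and
\cite{YY}.

\no{Corollary 4.2.}
{\em If $\fX$ is quasi-canonical, then the Frobenius $F$ of $X$ relative to
$k$ is liftable, and its lift is an endomorphism of the Hodge structure
$H=H^2(\fX(\CC),\QQ)$.}

\medskip
\pf
The lift $\pi$ of a power $F^\nu$ constructed in Proposition 3.4 respects the
Hodge structure, since $j$ and $\alpha$ do.
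Write $H=H_{alg}\oplus H_{tr}$, where $H_{alg}$ is spanned by divisor classes
and $H_{tr}$ is its orthogonal complement.
Proposition 2.3, applied over the finite unramified extensions of $R$, shows
that specialization identifies $H_{alg}$ with $\Pic(X_{\bar k})\otimes\QQ$.
The comparison isomorphisms respect Chern classes and cup products.
So on $H_{alg}$ the map $F$ is lifted by pull-back of line bundles, with
eigenvalues $q$ times roots of unity, and $F$ preserves
$H_{tr}\otimes\Lambda$.

Let $\chi$ be the characteristic polynomial of $F$ on $H_{tr}\otimes\Lambda$.
Since $X$ has no odd cohomology, the Lefschetz trace formula shows that $\chi$
lies in $\QQ[t]$ and does not depend on $\Lambda$.
The Hodge structure $H_{tr}$ is simple (\cite{Zar1}, Theorem 1.4.1), so the
characteristic polynomial of $\pi$ on it is a power of an irreducible
polynomial.
As $X$ is ordinary, exactly one of its roots, counted with multiplicity, is a
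$p$-adic unit. It is therefore irreducible.
It is also the characteristic polynomial of $t^\nu$ on $\QQ[t]/(\chi)$, so
$t^\nu$ generates this algebra.
Choose $h\in\QQ[t]$ with $t\equiv h(t^\nu)\pmod{\chi}$.
By the Cayley--Hamilton theorem, $h(\pi)$ lifts $F$ on $H_{tr}$.
\qed

\end{document}
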